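\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\scal#1#2{\langle #1, #2\rangle}
\def\R#1{\mathbb{R}^{#1}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hurwitz}{Hurwitz's theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Cartan--Tkachev theorem on eiconal cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C42, 35F20, 17A35; Secondary 15A63, 17A75}
\keywords{Eiconal equation, Cartan cubics, Idempotents, Composition formulas}

\begin{abstract}
We give a short proof of Tkachev's classification of the cubic forms satisfying $|\nabla f|^2=9|x|^4$. A single zero of $f$ on the unit sphere determines three orthogonal projections which add up to the identity, and $f$ can be written down explicitly in terms of their ranges. The only outside result used is Hurwitz's theorem on normed algebras. In particular, Cartan's classification of isoparametric cubics is obtained along the way rather than assumed.
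\end{abstract}

\maketitle

\section{Introduction}

In 1939 \'E.~Cartan \cite{Cartan} determined the harmonic cubic forms on $\R{n}$, $n\ge3$, which solve the eiconal equation
\begin{equation}\label{eic}
|\nabla f(x)|^2=9|x|^4 .
\end{equation}
There is one for each of the algebras $\mathbb{F}_d=\mathbb{R},\mathbb{C},\mathbb{H},\mathbb{O}$ of dimension $d=1,2,4,8$. In the variables $(X_0,X_1,X_2,s,t)\in\mathbb{F}_d^3\times\R{2}=\R{3d+2}$ it reads
\begin{equation}\label{cartan}
\begin{split}
f_d={}&t^3-3ts^2+\frac32\,t\,(|X_0|^2+|X_1|^2-2|X_2|^2)\\
&+\frac{3\sqrt3}{2}\,s\,(|X_0|^2-|X_1|^2)+3\sqrt3\,\re\bigl((X_0X_1)X_2\bigr).
\end{split}
\end{equation}
If harmonicity is not required, then every dimension also carries the reducible solution
\begin{equation}\label{reducible}
f_0=x_n^3-3x_n(x_1^2+\ldots+x_{n-1}^2)=4x_n^3-3x_n|x|^2 .
\end{equation}
Call two forms \textit{congruent}, or rotationally equivalent, if they differ by an orthogonal change of variables. The purpose of this note is to give a direct proof of the following result of V.~Tkachev \cite{T10}.

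\begin{theorem}\label{th1}
Let $f$ be a cubic form on $\R{n}$ satisfying \eqref{eic}. Then either $f$ is congruent to $f_0$, or $n=3d+2$ with $d\in\{1,2,4,8\}$ and $f$ is congruent to $f_d$. Consequently, $f$ is reducible unless $n=5,8,14$ or $26$.
\end{theorem}

Since $\Delta f_0=6(2-n)x_n$, this statement contains Cartan's theorem.

The proof in \cite{T10} attaches a system of symmetric matrices to a maximum point of $f$ on the unit sphere. Its size is bounded from above by a symmetric version of the Hurwitz--Radon theorem, and from below by Yiu's theorem on quadratic maps between spheres \cite{Yiu}. The two bounds force the remaining solutions to be harmonic, and Cartan's theorem is then invoked; see \cite{CR} for an account of the latter. Two other routes were found later. In \cite{T14} the solutions of \eqref{eic} are matched with cubic Jordan algebras, so that the Jordan--von Neumann--Wigner classification \cite{JNW} applies. In \cite{Tnote} eiconal polynomials of any degree are reduced to isoparametric ones, and in degree three one again ends with Cartan's theorem. The classification is also attributed to Peng and Xiao in \cite{Cui}; we have not been able to consult their paper.

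The argument below needs none of these results. We start from a zero of $f$ instead of a maximum. It yields three idempotents with sum zero in the algebra of $f$. The vanishing of this sum turns into a resolution of the identity by three projections, and the variables $X_0,X_1,X_2$ run over their ranges. Hurwitz's theorem, which underlies both \cite{Cartan} and \cite{JNW}, enters only in the last step.

\begin{remark}
Several ingredients are borrowed. The algebra of an eiconal cubic, its polarized identity, and the eigenvalues $-1,\frac12$ of a single idempotent, with the resulting restrictions on products, are known from \cite{T10,T14,T19}; see also the pseudo-composition algebras of \cite{MO}. Our decomposition is the counterpart of the Peirce decomposition of a Jordan algebra with respect to three orthogonal idempotents \cite{JNW}. The idea of finishing with a composition formula is Cartan's, and Proposition~\ref{pr1} is the standard passage from trialities to division algebras, cf.\ \cite{Baez}. Our contribution is the short derivation of the decomposition from \eqref{eic} itself, without harmonicity, dimension estimates or a Jordan structure.
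\end{remark}

\section{Composition formulas of size $[d,d,d]$}

We use the following classical fact \cite{Hurwitz}; an elementary proof is given in \cite[Chapter~6]{CS}.

\begin{hurwitz}
Let $U$ be a Euclidean space of finite dimension $d\ge1$ with a bilinear product $*$ which has a two-sided unit and satisfies $|x*y|=|x||y|$. Then $d\in\{1,2,4,8\}$, and there is an isometric algebra isomorphism of $U$ onto $\mathbb{F}_d$.
\end{hurwitz}

\begin{proposition}\label{pr1}
Let $W_0,W_1,W_2$ be Euclidean spaces of the same dimension $d\ge1$, and let $b:W_0\times W_1\to W_2$ be a bilinear map with $|b(x,y)|=|x||y|$. Then $d\in\{1,2,4,8\}$, and there are linear isometries $w_k\mapsto X_k$ of $W_k$ onto $\mathbb{F}_d$ such that
$$
\scal{b(w_0,w_1)}{w_2}=\re\bigl((X_0X_1)X_2\bigr).
$$
\end{proposition}

\begin{proof}
Fix unit vectors $a_0\in W_0$ and $a_1\in W_1$. The maps $\alpha_0(x)=b(x,a_1)$ and $\alpha_1(y)=b(a_0,y)$ are isometries of $W_0$ and $W_1$ onto $W_2$. Hence the rule $\alpha_0(x)*\alpha_1(y)=b(x,y)$ defines a product on $W_2$. It is multiplicative for the norm, and $\alpha_0(a_0)=\alpha_1(a_1)$ is a two-sided unit. Let $\psi:W_2\to\mathbb{F}_d$ be the isomorphism given by Hurwitz's theorem. Since $\scal{X}{Y}=\re(X\bar Y)$ in $\mathbb{F}_d$, we may take $X_0=\psi\alpha_0(w_0)$, $X_1=\psi\alpha_1(w_1)$ and $X_2=\overline{\psi(w_2)}$.
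\end{proof}

\section{Proof of Theorem~\ref{th1}}

For $n=1$ we have $f=\pm x_1^3$, so assume that $n\ge2$. Define a commutative product on $\R{n}$ by
$$
\scal{xy}{z}=\tfrac16\,\partial_x\partial_y\partial_z f .
$$
This trilinear form is symmetric, $f(x)=\scal{x^2}{x}$ and $\nabla f(x)=3x^2$. Thus \eqref{eic} says that $|x^2|^2=|x|^4$. It follows that
\begin{equation}\label{four}
\scal{xy}{zw}+\scal{yz}{xw}+\scal{zx}{yw}
=\scal{x}{y}\scal{z}{w}+\scal{y}{z}\scal{x}{w}+\scal{z}{x}\scal{y}{w},
\end{equation}
because the two sides are symmetric $4$-linear forms which agree on the diagonal. Taking $z=x$ and letting $w$ vary, we get
\begin{equation}\label{two}
2x(xy)+x^2y=|x|^2y+2\scal{x}{y}x .
\end{equation}

\medskip
We first construct three idempotents. Being odd, $f$ vanishes at some point $u$ of the connected sphere $|x|=1$. Then $v=-u^2$ is a unit vector orthogonal to $u$. Applying \eqref{two} to $(x,y)=(u,u)$ and then to $(u,v)$, we find $uv=-u$ and $v^2=v$. Hence the plane $P$ spanned by $u$ and $v$ is a subalgebra, and for $p=su+tv$ we have
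$$
p^2=-2st\,u+(t^2-s^2)v,\qquad f(p)=t^3-3ts^2 .
$$
In particular, the unit vectors
$$
e_0=-\tfrac{\sqrt3}{2}u-\tfrac12v,\qquad e_1=\tfrac{\sqrt3}{2}u-\tfrac12v,\qquad e_2=v
$$
satisfy $e_k^2=e_k$, $\scal{e_i}{e_j}=-\frac12$ for $i\ne j$, and $e_0+e_1+e_2=0$.

\medskip
Now we split $W=P^\perp$. Multiplication by $e_k$ is self-adjoint and preserves $P$, so it restricts to a self-adjoint operator $L_k$ on $W$. By \eqref{two} with $x=e_k$ we have $2L_k^2+L_k=1$, which means that
$$
\pi_k=\tfrac13(1-2L_k)
$$
is an orthogonal projection. Since $L_0+L_1+L_2=0$, we arrive at the key relation
$$
\pi_0+\pi_1+\pi_2=1 .
$$
It gives $|w|^2=\sum_k|\pi_kw|^2$, so a vector fixed by one of the projections is annihilated by the other two. Therefore the ranges $W_k=\pi_kW$ form an orthogonal decomposition
$$
\R{n}=P\oplus W_0\oplus W_1\oplus W_2 .
$$
The operator $L_k=\frac12(1-3\pi_k)$ equals $-1$ on $W_k$ and $\frac12$ on the other two spaces. As the $e_k$ span $P$, this can be written as
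\begin{equation}\label{action}
px=-\scal{p}{e_i}\,x\qquad (p\in P,\ x\in W_i).
\end{equation}

\medskip
Next we compute the products in $W$. Let $x\in W_i$, $y\in W_j$, $z\in W_k$, and suppose that some index $l\in\{0,1,2\}$ does not occur among $i,j,k$. Then $e_l$ is orthogonal to $x,y,z$ and multiplies each of them by $\frac12$. So \eqref{four} with $w=e_l$ becomes $\frac32\scal{xy}{z}=0$. In other words,
\begin{equation}\label{vanish}
\scal{xy}{z}=0\quad\text{unless $i,j,k$ are distinct.}
\end{equation}
Also, the component of $xy$ in $P$ is $-\scal{x}{y}e_i$ by \eqref{action}. Thus, for distinct $i,j,k$,
$$
x^2=-|x|^2e_i,\qquad y^2=-|y|^2e_j,\qquad xy\in W_k .
$$
Taking the inner product of \eqref{two} with $y$, we obtain $2|xy|^2-\frac12|x|^2|y|^2=|x|^2|y|^2$, that is,
\begin{equation}\label{norm}
|xy|=\tfrac{\sqrt3}{2}\,|x||y|\qquad (x\in W_i,\ y\in W_j,\ i\ne j).
\end{equation}

\medskip
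We can now write down $f$. Let $p=su+tv$ and $w=w_0+w_1+w_2$ with $w_k\in W_k$. Since $p^2\in P$, we have $f(p+w)=f(p)+3\scal{pw}{w}+f(w)$. Then \eqref{action} and \eqref{vanish} give
\begin{equation}\label{normal}
f(p+w)=t^3-3ts^2-3\sum_{k=0}^2\scal{p}{e_k}|w_k|^2+6\scal{w_0w_1}{w_2}.
\end{equation}

Suppose first that at most one of the three spaces is nonzero, say $W=W_k$. The form $t^3-3ts^2=\re(t+s\sqrt{-1})^3$ is invariant under the rotation of $P$ through $2\pi/3$, which permutes $e_0,e_1,e_2$ cyclically. It equals $4\scal{p}{e_2}^3-3\scal{p}{e_2}|p|^2$, and so $e_2$ may be replaced here by $e_k$. Hence \eqref{normal} reduces to
$$
f(x)=4\scal{x}{e_k}^3-3\scal{x}{e_k}|x|^2 ,
$$
which is congruent to \eqref{reducible}.

Suppose now that at least two of the spaces are nonzero. If $0\ne x\in W_i$ and $i,j,k$ are distinct, then by \eqref{norm} multiplication by $x$ maps $W_j$ injectively into $W_k$, and $W_k$ injectively into $W_j$. So $\dim W_j=\dim W_k$. Using this for two values of $i$, we see that all three spaces have the same dimension $d\ge1$, and $n=3d+2$. By \eqref{norm}, Proposition~\ref{pr1} applies to $b(w_0,w_1)=\frac{2}{\sqrt3}\,w_0w_1$. Thus $d\in\{1,2,4,8\}$, and in suitable orthonormal coordinates $X_k\in\mathbb{F}_d$ on $W_k$ the last term of \eqref{normal} is $3\sqrt3\,\re((X_0X_1)X_2)$. Finally, for $k=0,1,2$ the coefficient $-3\scal{p}{e_k}$ equals
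$$
\tfrac32t+\tfrac{3\sqrt3}{2}s,\qquad \tfrac32t-\tfrac{3\sqrt3}{2}s,\qquad -3t,
$$
respectively. Therefore \eqref{normal} is exactly \eqref{cartan}.

The last assertion of the theorem holds because $f_0$ is divisible by $x_n$. \qed

\end{document}
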